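\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfq}{\mathsf q}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal approximation by lattice orbits]
{Optimal rates of approximation\\ by lattice orbits: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghosh, Gorodnik and Nevo bounded from above and below the rate at which the
orbits of a lattice $\Gamma\subset G$ approximate points of $G/H$, and showed
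that the bounds agree when $H$ is tempered in $L^2_0(\Gamma\backslash G)$. We
prove their theorem in about two pages, under fewer hypotheses. Both bounds
come from three evident properties of one compact subset of $G$. In the
tempered case no ergodic theorem is needed: it is enough to evaluate a matrix
coefficient at one element of $H$. We also show by an example that
square-root decay of the ball averages does not force temperedness.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Diophantine exponents of lattice orbits}\label{sec:intro}

This paper concerns the speed at which an orbit of a lattice $\Gamma\subset G$
approaches a given point of a homogeneous space $X=G/H$. Our aim is a short
and self-contained proof of the theorem of Ghosh, Gorodnik and Nevo
\cite{GGN}, which estimates this speed in general and determines it exactly
under a spectral condition. Fix a metric on $X$ and a gauge $|\cdot|$ on $G$,
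such as a matrix norm.

\begin{Def}
For $x,x_0\in X$, the \emph{exponent} $\kappa(x,x_0)\in[0,\infty]$ is the
infimum of those $\zeta>0$ for which
\begin{equation}\label{eq:system}
\dist(\gamma^{-1}x,x_0)\le\epsilon,\qquad |\gamma|\le\epsilon^{-\zeta}
\end{equation}
can be solved with $\gamma\in\Gamma$ for every small enough $\epsilon>0$.
\end{Def}

Let $a'\le a$ bound the volume growth of balls in $H$, let $d'\le d$ bound the
local dimension of $X$, and let $\theta$ be a rate in the mean ergodic theorem
for $H$ on $\Gamma\backslash G$. These are defined in \S\ref{sec:set}. We prove
\begin{equation}\label{eq:main}
\frac{d'}{a}\ \le\ \kappa(x,x_0)\ \le\ \frac{d}{2a'\theta},
\end{equation}
the first inequality for every $x$ and almost every $x_0$, the second for
every $x_0$ and almost every $x$. If $H$ is semisimple with tempered spherical
spectrum, the second holds with $\theta=1/2$, so that generically
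$\kappa=d/a$ when $d=d'$ and $a=a'$. Since $d/2\le d-d'/2$, the inequalities
\eqref{eq:main} contain Theorems 3.1 and 3.3 of \cite{GGN}, where the upper
bound is $(d-d'/2)/(a'\theta)$. We begin with a concrete case.

\subsection{Inhomogeneous approximation in the plane}
Let $\Gamma=\SL_2(\Z)\ltimes\Z^2$ act affinely on $\R^2$, and give its
elements their norms as $3\times3$ matrices.

\begin{Cor}\label{cor:plane}
Let $x_0\in\R^2$ and $k>3/2$. For almost every $x\in\R^2$ and all small
$\epsilon$, some $\gamma\in\Gamma$ satisfies
\[
\|\gamma^{-1}x-x_0\|\le\epsilon,\qquad
\|\gamma\|\le\epsilon^{-1}(\log\epsilon^{-1})^{k}.
\]
Moreover, $\kappa(x,x_0)=1$ for almost every $x$.
\end{Cor}

\subsection{The method and its antecedents}
Every compact $U\subset G$ maps both to $X$ and to $Y=\Gamma\backslash G$. We
choose $U$ so that its fibres over a given compact part of $X$ have
$H$-measure at least one. Its fibres over $Y$ are automatically of bounded
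cardinality. Double counting then limits the number of orbit points, which
gives the lower bound. The same two facts turn a pair of sets in $X$ not
joined by small lattice elements into a matrix coefficient that is
\emph{constant} on a ball of $H$, which gives the upper bound. The relation to
earlier work is as follows.

\begin{enumerate}
\item The duality between $\Gamma$ on $X$ and $H$ on $Y$, and the plan of
playing a counting bound against a spectral one, are those of \cite{GGN}; see
also \cite{GW}. The proof in \cite{GGN} builds a locally bounded Borel
section, continuous near the target, and estimates periodisations of lifted
balls. It conjugates $H$ for each base point, counts lattice points by a
packing in $G$, and extracts maximal separated sets in $X$. For tempered $H$
it makes the gauge bi-invariant under a maximal compact subgroup and then
derives a mean ergodic theorem. None of these steps is needed here. Nor are
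the accompanying hypotheses: coarse regularity of the metric, and uniformity
of the estimates over conjugates of $H$.

\item The shortest treatments of the upper bound known to us are those of
Ghosh and Kelmer \cite{GK} and of Ghosh, Gorodnik and Nevo
\cite[\S2]{GGN2}. They apply the mean ergodic theorem to indicator functions
and then use the Borel--Cantelli lemma, and we take both ideas from them. The
exponent $d/(2a'\theta)$ appears in \cite{GGN2}, for targets supplied with
lifts to $G$ of known Haar measure. What we gain is that the set $U$ lifts
all targets at once, that it also yields the lower bound, and that the
tempered case bypasses the ergodic theorem.

\item Proposition \ref{prop:key}(2) is an analogue of the expander mixing
lemma for two sets with no edges between them \cite[\S2.4]{HLW}. Thickening
visits along $H$, as in Proposition \ref{prop:key}(1), also occurs in
\cite{GK}. The covering argument in Theorem \ref{thm:lower} is of a kind
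familiar from the study of hitting times \cite{Ga}.

\item Theorem 3.5(2) of \cite{GGN} also asserts, without proof, that
temperedness is \emph{necessary} for $\theta=1/2$. No approximation result
depends on this clause, and it is false in the generality stated
(Proposition \ref{prop:converse}). For the related phenomenon of optimal
exponents without temperedness, see Jana and Kamber \cite{JK}.
\end{enumerate}

\subsection{Organisation of the paper}
Section \ref{sec:set} lists the hypotheses, and Section \ref{sec:bounds}
contains the whole proof. Section \ref{sec:spec} gives the counterexample just
mentioned, and Section \ref{sec:ex} returns to Corollary \ref{cor:plane}.

\section{Notation and standing assumptions}\label{sec:set}

\subsection{The spaces}
Let $G$ be a locally compact second countable group, $\Gamma$ a lattice, and
$H$ a closed unimodular subgroup. Write $\sfp:G\to X=G/H$ and
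$\sfq:G\to Y=\Gamma\backslash G$ for the projections. We normalise the
invariant measures so that $m_Y(Y)=1$ and, for Borel $E\subset G$,
\begin{equation}\label{eq:weil}
m_G(E)=\int_X m_H\{h: gh\in E\}\,dm_X(gH)
      =\int_Y \#(\Gamma g\cap E)\,dm_Y(\Gamma g).
\end{equation}
The metric $\dist$ induces the topology of $X$, and $\cO_\epsilon(x_0)$
denotes its closed balls. The gauge is $|g|=e^{D(g)}$, where
$D:G\to[0,\infty)$ is proper and continuous. Put
\[
H_t=\{h\in H: D(h)\le t\},\qquad \Gamma_t=\{\gamma\in\Gamma: D(\gamma)\le t\}.
\]
By monotonicity in $\epsilon$, and with $\min\emptyset=\infty$,
\begin{equation}\label{eq:kappa}
\kappa(x,x_0)=\limsup_{n\to\infty}\frac1n
\min\{D(\gamma):\gamma^{-1}x\in\cO_{e^{-n}}(x_0)\}.
\end{equation}
In particular $\kappa$ is a Borel function.

\subsection{The hypotheses}
The first three assumptions are in force throughout.

\smallskip\noindent
{\bf Assumption I:} {\it the gauge.} For each compact $\Omega\subset G$ there
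is $b(\Omega)$ with $D(ugv)\le D(g)+b(\Omega)$ for all $u,v\in\Omega$ and
$g\in G$.

\smallskip\noindent
{\bf Assumption II:} {\it volume growth.} As $t\to\infty$, all limit points of
$t^{-1}\log m_H(H_t)$ lie in $[a',a]\subset(0,\infty)$.

\smallskip\noindent
{\bf Assumption III:} {\it dimension.} For each $x_0$, as $\epsilon\to0$, all
limit points of $\log m_X(\cO_\epsilon(x_0))/\log\epsilon$ lie in
$[d',d]\subset(0,\infty)$.

\smallskip
Let $H$ act on the space $L^2_0(Y)$ of functions of mean zero by
$\pi(h)f(y)=f(yh)$. Denote by $\rho(t)$ the norm of the operator
$m_H(H_t)^{-1}\int_{H_t}\pi(h)\,dm_H(h)$ on this space.

\smallskip\noindent
{\bf Assumption IV:} {\it mean ergodic theorem with rate $\theta>0$.} For each
$\eta>0$ we have $\rho(t)\ll_\eta m_H(H_t)^{-\theta+\eta}$ for large $t$.

\smallskip
These are Assumptions 2--5 of \cite{GGN} with their uniformity clauses
removed.

\subsection{Tempered subgroups}
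Suppose that $H$ is a connected semisimple algebraic group over a local field
of characteristic zero, with good maximal compact subgroup $K$ and
Harish-Chandra function $\Xi$. A unitary representation is \emph{tempered} if
it is weakly contained in the regular representation. We call $H$
\emph{spherically tempered} if the subrepresentation of $\pi$ generated by the
$K$-fixed vectors is tempered. Two classical facts will be used in this case
only. By \cite[Theorem 2]{CHH},
\begin{equation}\label{eq:chh}
|\langle\pi(h)v,w\rangle|\le\Xi(h)\|v\|\|w\|
\quad\text{for $K$-fixed }v,w\in L^2_0(Y),
\end{equation}
and by Harish-Chandra's estimate (\cite{HC}, \cite[Ch.~4]{Si}),
\begin{equation}\label{eq:hc}
\Xi\in L^p(H)\quad\text{for every }p>2.
\end{equation}

\section{Bounds for the exponent}\label{sec:bounds}

\subsection{Lattice elements acting on a compact set}

\begin{Prop}\label{prop:key}
For each compact $S\subset X$ there are constants $c,N$ such that the
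following hold whenever $m_H(H_t)>0$.
\begin{enumerate}
\item For every $x\in S$,
\[
\#\{\gamma\in\Gamma_t:\gamma^{-1}x\in S\}\le N\,m_H(H_{t+c}).
\]
\item If $A,B\subset S$ are Borel and $\gamma^{-1}A\cap B=\emptyset$ for all
$\gamma\in\Gamma_{t+c}$, then
\[
m_X(A)\,m_X(B)\le N^2\rho(t)^2 .
\]
\item If $H$ is spherically tempered, then in {\rm(2)} one may replace
$\rho(t)$ by $\Xi(h)$, for any $h\in H_t$.
\end{enumerate}
\end{Prop}

\begin{proof}
Take compact sets $L\subset G$ and $W\subset H$ with $S\subset\sfp(L)$ and
$m_H(W)\ge1$. In the situation of (3), replace $W$ by $WK$. Put
\[
U=LW,\qquad N=\#(\Gamma\cap UU^{-1}),\qquad c=b(U\cup U^{-1}).
\]
The set $U$ has three properties.
\begin{enumerate}
\item[(i)] If $gH\in S$, then $m_H\{h:gh\in U\}\ge1$, because this set
contains a left translate of $W$.
\item[(ii)] A coset $\Gamma g$ has at most $N$ points in $U$, because any two
such points satisfy $u'u^{-1}\in\Gamma\cap UU^{-1}$.
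\item[(iii)] If $uh=\gamma u'$ with $u,u'\in U$, then
$|D(h)-D(\gamma)|\le c$, by Assumption~I.
\end{enumerate}

For (1), write $x=uH$ with $u\in U$. To each $\gamma$ being counted, attach
the set $\{h\in H:\gamma^{-1}uh\in U\}$. It has measure at least $1$ by (i)
and lies in $H_{t+c}$ by (iii). By (ii), no $h$ belongs to more than $N$ of
these sets. This proves (1).

For (2) and (3), put $\hat A=\sfq(U\cap\sfp^{-1}A)$, which is Borel since
$\Gamma$ is countable, and define $\hat B$ in the same way. By
\eqref{eq:weil}, (i) and (ii),
\[
m_X(A)\le m_G(U\cap\sfp^{-1}A)\le N\,m_Y(\hat A),
\]
and likewise for $B$. So it suffices to bound $\mu=m_Y(\hat A)\,m_Y(\hat B)$.

No $h\in H_t$ moves a point of $\hat A$ into $\hat B$. Otherwise
$uh=\gamma u'$ for some $\gamma\in\Gamma$ and $u,u'\in U$ with $uH\in A$ and
$u'H\in B$. Then $\gamma^{-1}uH=u'H$, and $\gamma\in\Gamma_{t+c}$ by (iii),
contrary to hypothesis. Hence the vectors $v=1_{\hat B}-m_Y(\hat B)$ and
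$w=1_{\hat A}-m_Y(\hat A)$ of $L^2_0(Y)$ satisfy
\[
\langle\pi(h)v,w\rangle=-\mu\quad\text{for all }h\in H_t,
\qquad \|v\|\|w\|\le\sqrt\mu .
\]
Averaging over $H_t$ gives $\sqrt\mu\le\rho(t)$, which proves (2). In (3) we
have $UK=U$, so $v$ and $w$ are $K$-fixed, and \eqref{eq:chh} gives
$\sqrt\mu\le\Xi(h)$.
\end{proof}

\subsection{The lower bound}

\begin{Theorem}\label{thm:lower}
For every $x\in X$ and almost every $x_0\in X$, we have
$\kappa(x,x_0)\ge d'/a$.
\end{Theorem}

\begin{proof}
Fix $x$, and numbers $\zeta,s$ with $0<a\zeta<s<d'$. Given a compact $S\ni x$
and $\delta>0$, let $Z$ consist of the points $x_0$ such that, for all
$\epsilon<\delta$, the system \eqref{eq:system} is solvable and the ball
$\cO_{2\epsilon}(x_0)$ lies in $S$ and has measure at most $\epsilon^s$. By
Assumption III, countably many such sets cover
$\{x_0:\kappa(x,x_0)<\zeta\}$. We show that $Z$ is null.

By Proposition \ref{prop:key}(1) with $t=\zeta\log\epsilon^{-1}$, the set $Z$
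is covered by at most $\epsilon^{-a\zeta-o(1)}$ balls of radius $\epsilon$.
Any of them that meets $Z$, say at $x_0$, lies in $\cO_{2\epsilon}(x_0)$ and
so has measure at most $\epsilon^s$. Thus $Z$ has outer measure at most
$\epsilon^{s-a\zeta-o(1)}$, which tends to $0$ with $\epsilon$.
\end{proof}

\subsection{The upper bound}

\begin{Theorem}\label{thm:upper}
Under Assumption IV, for every $x_0\in X$ and almost every $x\in X$, we have
$\kappa(x,x_0)\le d/(2a'\theta)$.
\end{Theorem}

\begin{proof}
Fix $\zeta>d/(2a'\theta)$ and a compact neighbourhood $S$ of $x_0$. For large
$n$ put $t_n=\zeta n$, $B_n=\cO_{e^{-n}}(x_0)\subset S$, and
\[
A_n=\{x\in S:\gamma^{-1}x\notin B_n\text{ for all }\gamma\in\Gamma_{t_n+c}\}.
\]
By Proposition \ref{prop:key}(2) and Assumptions II--IV,
\begin{equation}\label{eq:bad}
m_X(A_n)\le\frac{N^2\rho(t_n)^2}{m_X(B_n)}\le e^{(d-2a'\theta\zeta+o(1))n}.
\end{equation}
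This is summable, so almost every $x\in S$ lies in only finitely many $A_n$.
For such $x$, \eqref{eq:kappa} gives $\kappa(x,x_0)\le\zeta$. Countably many
choices of $S$ and $\zeta$ finish the proof.
\end{proof}

\subsection{Optimality}

\begin{Theorem}\label{thm:optimal}
\begin{enumerate}
\item If $H$ is spherically tempered, then $\kappa(x,x_0)\le d/(2a'\cdot\frac12)=d/a'$
for every $x_0$ and almost every $x$. If in addition the sets $H_t$ are
bi-$K$-invariant, then Assumption IV holds with $\theta=1/2$.
\item Let $d=d'$ and $a=a'$. If Assumption IV holds with $\theta=1/2$, or if
$H$ is spherically tempered, then $\kappa(x,x_0)=d/a$ for almost every
$(x,x_0)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $p>2$. By \eqref{eq:hc} and H\"older's inequality, the mean of $\Xi$ over
$H_t$ is at most $\|\Xi\|_p\,m_H(H_t)^{-1/p}$. Choose $h\in H_t$ at which
$\Xi$ does not exceed its mean. Proposition \ref{prop:key}(3) then gives
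\eqref{eq:bad} with $\theta=1/p$, and hence $\kappa\le pd/(2a')$. Now let
$p\to2$. When $H_t$ is bi-$K$-invariant, the norm $\rho(t)$ can be computed on
$K$-fixed vectors, so by \eqref{eq:chh} it is at most the same mean. This
proves (1). Part (2) follows from the upper and lower bounds by Fubini's
theorem.
\end{proof}

This completes the proof of the main theorem. The supplements given in
\cite{GGN} follow at once.

\begin{remark}\label{rem:variants}
\begin{enumerate}
\item {\it The generic exponent.} If $\Gamma$ acts ergodically and by locally
Lipschitz maps, as is assumed in \cite{GGN}, then \eqref{eq:kappa} and
Assumption I show that $\kappa$ is $\Gamma\times\Gamma$-invariant. It is then
almost everywhere equal to a constant $\kappa_\Gamma(X)$, which obeys
\eqref{eq:main}.

\item {\it Approximation by $\gamma x$.} Replacing $D(g)$ by $D(g^{-1})$
preserves all our hypotheses, since $H$ is unimodular and the averaging
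operator is replaced by its adjoint. So the theorems also hold with $\gamma x$
in place of $\gamma^{-1}x$. For an isometric action
$\dist(\gamma^{-1}x,x_0)=\dist(\gamma x_0,x)$, and Theorem \ref{thm:upper}
gives \cite[Theorem 3.9]{GGN}.

\item {\it A prescribed target.} Proposition \ref{prop:key}(1) for the
inverted gauge gives, for Borel $B\subset S$,
\[
m_X(S\cap\Gamma_tB)\le\int_B\#\{\gamma\in\Gamma_t:\gamma z\in S\}\,dm_X(z)
\le N\,m_H(H_{t+c})\,m_X(B).
\]
For $B=\cO_{e^{-n}}(x_0)$ and $t=\zeta n$ with $\zeta<d'/a$, this tends to
$0$. A point $x\in S$ with $\kappa(x,x_0)<\zeta$ lies in $S\cap\Gamma_tB$ for
all large $n$, so such points form a null set. Hence the lower bound, and with
it Theorem \ref{thm:optimal}(2), also holds for \emph{every} $x_0$ and almost
every $x$ (compare \cite[\S2]{JK}).
\end{enumerate}
\end{remark}

\subsection{Logarithmic precision}
Only the choice of $t_n$ has to be changed.

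\begin{Theorem}\label{thm:sharp}
Suppose that $m_X(\cO_\epsilon(x_0))\gg\epsilon^d$ for small $\epsilon$, and
that $\rho(t)\ll t^re^{-\alpha t}$ for large $t$, where $\alpha>0$. If $H$ is
spherically tempered, the latter bound may be assumed for $\min_{H_t}\Xi$
instead. Let $k>(2r+1)/(2\alpha)$. Then for almost every $x$ and all small
$\epsilon$, some $\gamma\in\Gamma$ satisfies
\[
\dist(\gamma^{-1}x,x_0)\le\epsilon,\qquad
|\gamma|\le\epsilon^{-d/(2\alpha)}(\log\epsilon^{-1})^k .
\]
\end{Theorem}

\begin{proof}
Choose $k'$ with $(2r+1)/(2\alpha)<k'<k$, and take
$t_n=dn/(2\alpha)+k'\log n$ in the proof of Theorem \ref{thm:upper}. Then
$m_X(A_n)\ll n^{2r-2\alpha k'}$, which is summable. If $x\in S\setminus A_n$
with $n=\lceil\log\epsilon^{-1}\rceil$, then some $\gamma$ has
$\gamma^{-1}x\in\cO_\epsilon(x_0)$ and
$|\gamma|\le e^{t_n+c}\ll\epsilon^{-d/(2\alpha)}(\log\epsilon^{-1})^{k'}$.
\end{proof}

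In the notation of \cite[Theorem 3.7]{GGN} we have $\alpha=a\theta$ and
$r=m-b\theta$, so our range is $k>(2m+1-2b\theta)/(2a\theta)$. This is the
range that the proof given there produces. The statement there omits the
factor $2$ in the denominator.

\section{Spectral estimates}\label{sec:spec}

\subsection{Three facts about $\SL_2(\R)$}
We use operator norms, for which $\{\|g\|\le R\}\subset\SL_2(\R)$ has volume
$\asymp R^2$ when $R\ge2$. The following standard results are needed only for
the examples.
\begin{enumerate}
\item[(a)] $\Xi(g)\ll\|g\|^{-1}\log(2\|g\|)$; see \cite[Ch.~V]{HT}.
\item[(b)] A unitary representation of $\SL_2(\R)\ltimes\R^2$ without nonzero
$\R^2$-fixed vectors has tempered restriction to $\SL_2(\R)$. This is
Kazhdan's argument; see \cite[Ch.~V, \S3.3]{HT}.
\item[(c)] If $\sigma$ is tempered and $1\le q<2$, then
$\|\sigma(f)\|\ll_q\|f\|_q$ for $f\in L^1\cap L^q$, by the Kunze--Stein
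theorem \cite{KS}. In particular $\|\sigma(1_E)\|\ll_\eta R^{1+\eta}$ for
every Borel set $E\subset\{\|g\|\le R\}$.
\end{enumerate}

\subsection{Square-root decay without temperedness}
The balls of a product group may be concentrated along one factor. This is
the unbalanced situation studied in \cite{GW}, and in it the averages can fail
to detect the spectrum of the other factor.

\begin{Prop}\label{prop:converse}
There are $G$, $\Gamma$ and $H\cong\SL_2(\R)\times\SL_2(\R)$ satisfying
Assumptions 1--5 of \cite{GGN} with $\theta=1/2$, for which $H$ is not
spherically tempered.
\end{Prop}

\begin{proof}
Take $G=\SL_3(\R)\times\SL_9(\R)$ and $\Gamma=\SL_3(\Z)\times\SL_9(\Z)$, with
gauge the larger of the two operator norms. Let $\tau$ be the symmetric cube
representation of $\SL_2(\R)$ on $\R^4\subset(\R^2)^{\otimes3}$, and let $H$
be the image of the embedding
\[
\iota(g,h)=\bigl(g\oplus1,\ (g\otimes\tau(h))\oplus1\bigr).
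\]
Any Riemannian metric on $X$ meets the requirements on the metric. We have
$|\iota(g,h)|=\|g\|\|h\|^3$ and $\int\|h\|^{-3}dh<\infty$. Integrating first
in $g$ gives $m_H(H_t)\asymp e^{2t}$.

Fix a nonzero $e\in\R^4$, and embed $\R^2$ in $G$ by
\[
v\mapsto\left(\begin{pmatrix}I_2&v\\0&1\end{pmatrix},
\begin{pmatrix}I_8&v\otimes e\\0&1\end{pmatrix}\right).
\]
Together with the elements $\iota(g,1)$, this gives a copy of
$\SL_2(\R)\ltimes\R^2$. By the Howe--Moore theorem \cite{HM}, $\R^2$ is mixing
on each factor of $Y$, and hence on $Y$. So $g\mapsto\pi(\iota(g,1))$ is
tempered by (b). Applying (c) for each fixed $h$, we find for every Borel
$E\subset H_t$ that
\[
\Bigl\|\int_E\pi\,dm_H\Bigr\|\ll_\eta
\int\bigl(e^t\|h\|^{-3}\bigr)^{1+\eta}dh\ll e^{(1+\eta)t}.
\]
Taking $E=H_t$ gives $\theta=1/2$. By Assumption I, the ball of radius $t$ in
$uHu^{-1}$ is conjugate to a set lying between $H_{t-b}$ and $H_{t+b}$, with
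$b$ bounded for $u$ in a compact set. So the estimate also holds, locally
uniformly, for the conjugates of $H$.

Finally, pull back to $Y$ a nonzero square-integrable function of mean zero on
$\SL_3(\Z)\backslash\SL_3(\R)/\SO(3)$. It is fixed by $K$ and by every
$\iota(1,h)$. In view of (a), this violates \eqref{eq:chh}.
\end{proof}

\section{The example, revisited}\label{sec:ex}

\subsection{Proof of Corollary \ref{cor:plane}}
Take $G=\SL_2(\R)\ltimes\R^2$ and $H=\SL_2(\R)$, so that $X=\R^2$ and
$d=d'=a=a'=2$. The $\R^2$-fixed vectors in $L^2_0(Y)$ form a copy of
$L^2_0(\SL_2(\Z)\backslash\SL_2(\R))$. Its spherical spectrum is tempered,
because the Laplacian of the modular surface has no eigenvalue in $(0,1/4)$
\cite[Ch.~11]{Iw}. The orthogonal complement is tempered by (b). Thus $H$ is
spherically tempered.

At the element $h=\operatorname{diag}(e^t,e^{-t})\in H_t$, (a) gives
$\Xi(h)\ll te^{-t}$. Theorem \ref{thm:sharp} with $\alpha=r=1$ yields the
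first assertion, and Remark \ref{rem:variants}(3) yields the second. \qed

\end{document}
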